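\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof for cyclic colorings of plane graphs with independent faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane graph with maximum face size $\Delta^*$ in which no two faces of size
at least four share a vertex is cyclically $(\Delta^*+1)$-colorable. This was
proved by Kr\'al' and Stacho for $\Delta^*=4$ and by Azarija, Erman, Kr\'al',
Krnc and Stacho for $\Delta^*\ge 5$. We give one short proof of both results.
It has a single discharging rule, and the rule is needed only for $\Delta^*=4$.
\end{abstract}

\section{Introduction}

Ringel~\cite{ringel} asked in 1965 whether six colors suffice for every graph
that has a drawing in the plane with at most one crossing on each edge, and
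Borodin~\cite{borodin84,borodin95} showed that they do. The problem is
conveniently phrased in terms of \emph{cyclic colorings} of plane graphs, in
which no color is repeated on any face: a crossing corresponds to a face of
size four. Ore and Plummer~\cite{ore} conjectured that
$\lfloor 3\Delta^*/2\rfloor$ colors suffice for a cyclic coloring when the
largest face has size $\Delta^*$. Sanders and Zhao~\cite{sanders} proved the
bound $\lceil 5\Delta^*/3\rceil$, and Amini, Esperet and van den
Heuvel~\cite{amini} confirmed the conjecture asymptotically.

Fewer colors are needed when the large faces do not touch.
Albertson~\cite{albertson} conjectured that five colors suffice for a graph
drawn so that no vertex is involved in two crossings. Kr\'al' and
Stacho~\cite{ks} proved this by showing that a plane graph with $\Delta^*=4$
and vertex-disjoint faces of size four is cyclically $5$-colorable. Azarija,
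Erman, Kr\'al', Krnc and Stacho~\cite{aekks} then obtained the bound
$\Delta^*+1$ for every $\Delta^*\ge5$, assuming that the faces of size at least
four are vertex-disjoint. Wheels attain this bound. For $\Delta^*=3$ the bound
is equivalent to the Four Color Theorem~\cite{appel,rsst}.

The known proof of the bound for $\Delta^*\ge 4$ thus consists of two separate
discharging arguments. The one in~\cite{aekks} rests on eight reducibility
lemmas, and the one in~\cite{ks} has eleven rules and a long analysis of cases.
We replace both by one self-contained argument with two new ingredients. The
first is to reduce a face of size at least five as a whole, instead of
excluding patterns of consecutive degrees on it (Lemma~\ref{lm-large}). This
single reduction takes the place of four lemmas of~\cite{aekks}, and for
$\Delta^*\ge5$ no charge has to be moved. The second is a reduction for a vertex
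of degree six next to a vertex of degree five on a face of size four (the last
assertion of Lemma~\ref{lm-four}(b)). It makes the two most complicated
configurations of~\cite{ks} unnecessary and leaves only one rule.

The remaining ingredients come from earlier work, and we include their proofs.
Identifying neighbors of a deleted vertex is the classical way to prove the Five
Color Theorem. It is used throughout~\cite{ks}, and two simultaneous
identifications reduce a configuration on a $5$-face in~\cite{aekks}. The
initial charges are those of both papers. Pentagonal vertices, the rest of
Lemma~\ref{lm-four} and the first assertion of Lemma~\ref{lm-pent} are
from~\cite{ks}; the second assertion of Lemma~\ref{lm-pent} adapts an
observation made there. The term ``marked face'' is borrowed from~\cite{he}.

\section{Overview}

Graphs are finite and loopless, may have parallel edges, and are drawn on the
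sphere. The \emph{size} of a face is the number of vertices incident with it.
We write $d(v)$ for the degree of $v$, and speak of \emph{$d$-vertices} and
\emph{$\ell$-faces} for vertices of degree $d$ and faces of size $\ell$. We
prove the following.

\begin{theorem}
\label{thm-main}
Let $G$ be a plane graph with maximum face size $\Delta^*$. If no two faces of
size at least four share a vertex, then $G$ is cyclically
$(\Delta^*+1)$-colorable.
\end{theorem}

Fix $D\ge4$. A \emph{marked graph} is a plane graph together with a set of
pairwise vertex-disjoint faces of size at most $D$. These faces and their
vertices are called \emph{marked}. Two vertices \emph{conflict} if they are
adjacent or lie on the same marked face. A coloring is \emph{good} if it uses
colors from $\{1,\ldots,D+1\}$ and conflicting vertices get different colors.

We show that every marked graph has a good coloring
(Theorem~\ref{thm-marked}). To deduce Theorem~\ref{thm-main}, join the vertices
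of each face of size at most three pairwise by edges inside that face, and mark
the other faces. If $\Delta^*\ge4$, a good coloring for $D=\Delta^*$ is a cyclic
coloring of the original graph. If $\Delta^*=3$, apply the Four Color Theorem
(every loopless planar graph is properly $4$-colorable), which is used nowhere
else. If $\Delta^*\le2$, the graph has at most $\Delta^*$ vertices.

Suppose that some marked graph has no good coloring, and take one with the
fewest vertices. We normalize it without losing any conflict. If a marked face
has at most three vertices, join them pairwise and unmark it. Inside every other
marked face, draw a cycle through its vertices that bounds an empty disc, and
move the mark to this disc. Delete parallel copies of edges, keeping these
cycles. Finally, put a temporary vertex in each marked face and join it to the
vertices of the face, add edges until the graph is a simple triangulation, and
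remove the temporary vertices. The result is a simple marked graph in which
every marked face is bounded by a cycle of length at least four and every
unmarked face by a triangle. We call it \emph{$D$-minimal}.

From now on, $G$ is a $D$-minimal graph. Section~\ref{sect-red} restricts the
degrees in $G$, and Section~\ref{sect-dis} shows that the restrictions
contradict Euler's formula.

\section{Reducible configurations}
\label{sect-red}

We begin with three standard consequences of minimality.

\begin{lemma}
\label{lm-basic}
Every triangle of $G$ bounds a face, and the boundary of a marked face has no
chord. Unmarked vertices have degree at least $D+1$, and marked vertices have
degree at least four.
\end{lemma}

\begin{proof}
A triangle that bounds no face splits $G$ into two smaller marked graphs. After
a permutation of colors, their good colorings agree on the triangle and form a
good coloring of $G$.

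Let $ab$ be a chord of a marked face $f$. Together with a curve from $a$ to $b$
through $f$, it splits $G$ into two smaller graphs that share only the edge $ab$
and its ends. In each of them keep the marks other than $f$, mark the face
bounded by $ab$ and a part of the boundary of $f$, and take a good coloring.
Since $f$ has at most $D$ vertices, the colors in one part can be permuted so
that the colorings agree on $a$ and $b$ and no color is repeated on $f$. This
again gives a good coloring of $G$.

A vertex $v$ that violates the degree bounds conflicts with at most $D$
vertices. If $v$ is marked, join its two neighbors on its marked face by an edge
inside that face, and move the mark to the part not incident with $v$. Now
delete $v$, take a good coloring, and extend it to $v$.
\end{proof}

All further reductions follow one pattern. Two neighbors of a vertex $v$ form a
\emph{pair at $v$} if they are not consecutive in the cyclic order around $v$,
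and at least one of them is unmarked or lies on the same marked face as $v$. Two
disjoint pairs at $v$ \emph{cross} if their vertices alternate around $v$.

\begin{lemma}
\label{lm-pairs}
Let $R$ be a non-empty set of vertices such that every marked face meeting $R$
has at most three vertices outside $R$. Choose mutually disjoint pairs at
vertices of $R$, so that the pairs avoid $R$ and no two pairs at the same vertex
cross. Then the vertices outside $R$ can be colored with $D+1$ colors so that
vertices conflicting in $G$ get different colors and each chosen pair is
monochromatic.
\end{lemma}

\begin{proof}
The vertices $a$ and $b$ of a pair at $v$ do not conflict. Indeed, if they were
adjacent, the triangle $avb$ would bound a face. If they were on a common marked
face, it would be the marked face of $v$, which has no chord. In both cases $a$
and $b$ would be consecutive around $v$.

In each marked face meeting $R$, join the vertices outside $R$ pairwise and
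remove the mark. Delete $R$. For each chosen pair $\{a,b\}$ at $v$, draw a new
edge along the former path $avb$; pairs at the same vertex do not cross, so
these edges can be drawn disjointly. Contract them. No loop arises, since the
pairs are disjoint and none of them is in conflict. The marked faces that remain
are still vertex-disjoint, since each pair has a vertex lying on none of them.
We have obtained a smaller marked graph, and its good coloring is the coloring
we want.
\end{proof}

To reach a contradiction, we extend this coloring to $R$ one vertex at a time.
When its turn comes, a vertex $v$ has one \emph{saving} for each uncolored
vertex that conflicts with $v$, and one for each chosen pair both of whose
vertices conflict with $v$. It can be colored if the number of its conflicts
minus the number of its savings is at most $D$. A $d$-vertex on a marked
$\ell$-face conflicts with $\ell+d-3\le D+d-3$ vertices. Hence
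\begin{center}
\emph{$d-3$ savings suffice for a marked $d$-vertex,\\
and one saving suffices for an unmarked $5$-vertex.}
\end{center}

The next lemma deals with all faces of size five or more at once.

\begin{lemma}
\label{lm-large}
Every marked face $f$ of size at least five satisfies
$\sum_{v\in f}(d(v)-4)\ge6$.
\end{lemma}

\begin{figure}
\begin{center}
\begin{tikzpicture}[
  kept/.style={circle,draw,fill=white,inner sep=0pt,minimum size=11pt,font=\scriptsize},
  gone/.style={circle,fill=black,inner sep=0pt,minimum size=6pt}]
\fill[black!12] (0,0)--(4,0)--(4.3,-1.2)--(-0.3,-1.2)--cycle;
\draw (-0.3,-1.2)--(0,0)--(4,0)--(4.3,-1.2);
\draw (1,0)--(1.5,1)--(2,0)--(2.5,1)--(3,0);
\node[kept,label=above:$v_1$] at (0,0) {1};
\node[gone,label=below:$v_2$] at (1,0) {};
\node[gone,label=below:$v_3$] at (2,0) {};
\node[gone,label=below:$v_4$] at (3,0) {};
\node[kept,label=above:$v_5$] at (4,0) {2};
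\node[kept,label=above:$w$] at (1.5,1) {1};
\node[kept,label=above:$w'$] at (2.5,1) {2};
\begin{scope}[xshift=7.8cm]
\fill[black!12] (0,0) rectangle (1.4,-1.3);
\draw (0,0) rectangle (1.4,-1.3);
\draw (0,-1.3)--(-1.1,-0.7)--(-1.2,0.4)--(-0.4,1.1)--(0.7,1.1)--(2.2,0.8)--(2.5,-0.6)--(1.4,-1.3);
\draw (-1.1,-0.7)--(0,0)--(-1.2,0.4);
\draw (-0.4,1.1)--(0,0)--(0.7,1.1)--(1.4,0);
\draw (2.2,0.8)--(1.4,0)--(2.5,-0.6);
\node[gone,label=below right:$x$] at (0,0) {};
\node[gone,label=below left:$z$] at (1.4,0) {};
\node[kept,label=below:$y$] at (0,-1.3) {1};
\node[kept,label=below:$u$] at (1.4,-1.3) {2};
\node[kept,label=above:$x_1$] at (0.7,1.1) {1};
\node[kept,label=above:$x_2$] at (-0.4,1.1) {3};
\node[kept,label=left:$x_3$] at (-1.2,0.4) {};
\node[kept,label=left:$x_4$] at (-1.1,-0.7) {3};
\node[kept,label=right:$z_2$] at (2.2,0.8) {2};
\node[kept,label=right:$z_3$] at (2.5,-0.6) {};
\end{scope}
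\end{tikzpicture}
\end{center}
\caption{The reductions in Lemma~\ref{lm-large} (left, only a part of the face
is shown) and Lemma~\ref{lm-four}(b) (right). Black vertices belong to $R$, and
equal numbers indicate a pair.}
\label{fig-red}
\end{figure}

\begin{proof}
Suppose that the sum is at most five. Let $v_1,\ldots,v_\ell$ be the boundary of
$f$, where $v_1$ has the largest degree. All terms of the sum are non-negative,
so $v_2,\ldots,v_\ell$ have degree at most six, and at most one of them has
degree six. As $v_3\ne v_{\ell-1}$, we may reverse the order if necessary and
assume that $d(v_3)\le5$.

Let $v_2v_3w$ and $v_3v_4w'$ be the triangular faces at the edges $v_2v_3$ and
$v_3v_4$ (Figure~\ref{fig-red}). The vertices $w$ and $w'$ are not on $f$, as
$f$ has no chord. Since $v_2$, $v_3$ and $v_4$ have degree at least four,
$w\ne w'$, the set $\{v_1,w\}$ is a pair at $v_2$, and $\{v_5,w'\}$ is a pair at
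$v_4$. Apply Lemma~\ref{lm-pairs} to these pairs and
$R=V(f)\setminus\{v_1,v_5\}$.

First color $v_6,\ldots,v_\ell$. Each has three savings, because $v_2$, $v_3$
and $v_4$ are uncolored. Next color $v_2$ and $v_4$, starting with one of larger
degree. The first has three savings, from its pair and two uncolored vertices.
The second has degree at most five and has two savings, from its pair and $v_3$.
Finally, $v_3$ has a saving from each of the two pairs. Thus $G$ has a good
coloring, a contradiction.
\end{proof}

We turn to $4$-faces. Call an unmarked $5$-vertex \emph{pentagonal}. By
Lemma~\ref{lm-basic}, such vertices exist only if $D=4$. Note that the following
lemma can be applied to a vertex $x$ in either direction around its face.

\begin{lemma}
\label{lm-four}
Let $xzuy$ be a marked $4$-face, let $d=d(x)$, and let
$z,x_1,\ldots,x_{d-2},y$ be the neighbors of $x$ in cyclic order.
\begin{itemize}
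\item[(a)] We have $d\ge5$.
\item[(b)] If $d(z)=5$, then $d\ge6$. If $d(z)=5$ and $d=6$, then $x_2$ and
$x_4$ are marked.
\item[(c)] If $d\le6$, then $x_1$ is not pentagonal.
\end{itemize}
\end{lemma}

\begin{proof}
In each part we assume the contrary and color $G$ using Lemma~\ref{lm-pairs}.

(a) Here $d=4$. Take $R=\{x\}$ and the pair $\{z,x_2\}$ at $x$. It gives $x$ the
one saving it needs.

(b) Here $d(z)=5$, and either $d=5$, or $d=6$ and one of $x_2$, $x_4$ is
unmarked. Let $x,x_1,z_2,z_3,u$ be the neighbors of $z$ in cyclic order. The
vertex $z_2$ is not adjacent to $x$, since $xzz_2$ would be a triangle bounding
no face. Take $R=\{x,z\}$, the pair $\{u,z_2\}$ at $z$, the pair $\{y,x_1\}$ at
$x$ and, if $d=6$, also the pair $\{x_2,x_4\}$ at $x$ (Figure~\ref{fig-red}).
These pairs are disjoint, and those at $x$ do not cross. Color $x$ first: the
pairs at $x$ and the uncolored vertex $z$ give it $d-3$ savings. Then color $z$,
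which has two savings from $\{u,z_2\}$ and $\{y,x_1\}$.

(c) Here $d\in\{5,6\}$ and $x_1$ is pentagonal. Take $R=\{x,x_1\}$, the pair
$\{z,x_2\}$ at $x$ and, if $d=6$, also the pair $\{x_3,y\}$ at $x$; these do not
cross. Color $x$ first: the pairs and the uncolored vertex $x_1$ give it $d-3$
savings. Then color $x_1$, which has a saving from $\{z,x_2\}$.
\end{proof}

The last lemma of this section describes the neighbors of a pentagonal vertex.

\begin{lemma}
\label{lm-pent}
All neighbors of a pentagonal vertex $p$ are marked, and at least three of them
have degree six or more.
\end{lemma}

\begin{proof}
An unmarked neighbor of $p$ would belong to a pair at $p$, and
Lemma~\ref{lm-pairs} with $R=\{p\}$ would give $p$ the saving it needs. So all
neighbors of $p$ are marked. As $D=4$, they lie on $4$-faces and have degree at
least five.

It remains to show that two consecutive neighbors $x$ and $x'$ of $p$ cannot
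both have degree five. Suppose that they do. By Lemma~\ref{lm-four}(c), $p$ is
the middle one of the three neighbors of $x$ outside the marked face of $x$.
Hence $x'$ is one of the other two, and the face at the edge $xx'$ other than
$xx'p$ is a triangle whose third vertex lies on the marked face of $x$. By
symmetry, this vertex also lies on the marked face of $x'$. These two marked
faces are distinct and share a vertex, which is impossible.
\end{proof}

\section{Discharging phase}
\label{sect-dis}

Give each unmarked vertex $v$ the charge $d(v)-6$, and each marked $\ell$-face
$f$ the charge
\[
(2\ell-6)+\sum_{v\in f}(d(v)-6)=\sum_{v\in f}(d(v)-4)-6 .
\]
Marked faces are vertex-disjoint and all other faces are triangles, so the total
charge is $(2|E|-6|V|)+(4|E|-6|F|)$, where $V$, $E$ and $F$ are the sets of
vertices, edges and faces of $G$. This is $-12$ by Euler's formula. We move
charge by one rule.

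\begin{description}
\item[Rule] A marked face sends $1/3$ along every edge that joins one of its
vertices of degree at least six to a pentagonal vertex.
\end{description}

We check the vertices first and then the faces.

\begin{lemma}
\label{lm-vertex}
No unmarked vertex ends with negative charge.
\end{lemma}

\begin{proof}
Unmarked vertices have degree at least five and send nothing. Only pentagonal
vertices start with negative charge, namely $-1$, and each of them receives
$1/3$ at least three times by Lemma~\ref{lm-pent}.
\end{proof}

\begin{lemma}
\label{lm-face}
No marked face ends with negative charge.
\end{lemma}

\begin{proof}
Let $f$ be a marked face. If its size is at least five, then $D\ge5$, so there
are no pentagonal vertices and Lemma~\ref{lm-large} gives the claim.

Let $f$ be a $4$-face. For a vertex $x$ of $f$, let $t(x)$ be the number of
edges at $x$ along which $f$ sends charge. The final charge of $f$ is the sum of
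\[
s(x)=d(x)-\frac{11}{2}-\frac{t(x)}{3}
\]
over its four vertices. In the notation of Lemma~\ref{lm-four}, the neighbors of
$x$ outside $f$ form a path $x_1\ldots x_{d-2}$, where $d\ge5$. By
Lemma~\ref{lm-pent}, no two consecutive vertices of this path are pentagonal.
\begin{itemize}
\item If $d=5$, then $s(x)=-1/2$.
\item If $d=6$, then neither $x_1$ nor $x_4$ is pentagonal by
Lemma~\ref{lm-four}(c), so $t(x)\le1$ and $s(x)\ge1/6$. If moreover both
neighbors of $x$ on $f$ have degree five, then Lemma~\ref{lm-four}(b), applied
in both directions, shows that $x_2$ and $x_3$ are marked, so $s(x)=1/2$.
\item If $d\ge7$, then $t(x)\le(d-1)/2$ and $s(x)\ge(5d-32)/6\ge1/2$.
\end{itemize}
If $f$ has at most one $5$-vertex, the sum is at least $-1/2+3\cdot 1/6=0$.
Otherwise, by Lemma~\ref{lm-four}(b), $f$ has exactly two $5$-vertices and they
are opposite. Each of the other two vertices then has $s(x)\ge1/2$, and the sum
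is again non-negative.
\end{proof}

Since the total charge is $-12$, Lemmas~\ref{lm-vertex} and~\ref{lm-face} show
that no $D$-minimal graph exists. This proves the following theorem, and with it
Theorem~\ref{thm-main}.

\begin{theorem}
\label{thm-marked}
Let $D\ge4$. For every plane graph and every set of pairwise vertex-disjoint
faces of size at most $D$, there is a proper coloring with $D+1$ colors in which
no color is repeated on any face of the set.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{albertson}
M.~O. Albertson:
Chromatic number, independence ratio, and crossing number,
Ars Math. Contemp. 1 (2008), 1--6.

\bibitem{amini}
O.~Amini, L.~Esperet, J.~van den Heuvel:
A unified approach to distance-two colouring of graphs on surfaces,
Combinatorica 33 (2013), 253--296.

\bibitem{appel}
K.~Appel, W.~Haken:
Every planar map is four colorable, Parts I and II (Part II with J.~Koch),
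Illinois J. Math. 21 (1977), 429--567.

\bibitem{aekks}
J.~Azarija, R.~Erman, D.~Kr\'al', M.~Krnc, L.~Stacho:
Cyclic colorings of plane graphs with independent faces,
European J. Combin. 33 (2012), 294--301; arXiv:0811.2704.

\bibitem{borodin84}
O.~V. Borodin:
Solution of Ringel's problem on vertex-face coloring of plane graphs and
coloring of $1$-planar graphs (in Russian),
Metody Diskret. Analiz. 41 (1984), 12--26.

\bibitem{borodin95}
O.~V. Borodin:
A new proof of the 6 color theorem,
J. Graph Theory 19 (1995), 507--521.

\bibitem{he}
Z.~He, Y.~Li, T.~Wang, X.~Yang:
Every IC-planar graph has weak-strict degeneracy at most $6$,
arXiv:2611.09125.

\bibitem{ks}
D.~Kr\'al', L.~Stacho:
Coloring plane graphs with independent crossings,
J. Graph Theory 64 (2010), 184--205; arXiv:0811.2702.

\bibitem{ore}
O.~Ore, M.~D. Plummer:
Cyclic coloration of plane graphs,
in: Recent Progress in Combinatorics, Academic Press, 1969, 287--293.

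\bibitem{ringel}
G.~Ringel:
Ein Sechsfarbenproblem auf der Kugel,
Abh. Math. Sem. Univ. Hamburg 29 (1965), 107--117.

\bibitem{rsst}
N.~Robertson, D.~Sanders, P.~Seymour, R.~Thomas:
The four-colour theorem,
J. Combin. Theory Ser. B 70 (1997), 2--44.

\bibitem{sanders}
D.~P. Sanders, Y.~Zhao:
A new bound on the cyclic chromatic number,
J. Combin. Theory Ser. B 83 (2001), 102--111.
\end{thebibliography}
\end{document}
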